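\documentclass{article}

\title{Long curves without $k$-fold points and\\ loop spaces of wedges of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Ibar}{\overline{\mathrm{Imm}}{}}
\newcommand{\Poiss}{\mathrm{Poiss}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\maketitle
\begin{center}
\textit{MSC 2020 : 57R42, 55P35, 55R80}
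\end{center}

\begin{abstract}
Dobrinskaya and Turchin \cite{DT} described the Taylor tower of the space of immersions without $k$-fold points in terms of non-$k$-equal configuration spaces. We determine the homotopy type of the space itself for long curves in $\R^d$, for all $k\geq 3$ and $d\geq 3$. Modulo immersions, it is the loop space of a wedge of spheres, and we count the spheres in each dimension. Its Sinha-type spectral sequence converges and collapses over the integers, and its suspension splits. Thus the integral collapse and the stable splitting which Vassiliev conjectured for knots have valid analogues for every $k\geq 3$.
\end{abstract}

\section{Introduction}

A long knot is an immersed line in $\R^d$ which is standard near infinity and has no double points. The homology of the space of long knots is studied through the spectral sequences of Vassiliev \cite{V1} and Sinha \cite{sinha}. Vassiliev conjectured a stable splitting which would force his spectral sequence to collapse for all coefficients (see \cite[Section 1]{LTV}). Lambrechts, Turchin and Voli\'c \cite{LTV} obtained the collapse over the rationals for $d\geq 4$. On the other hand, Marino and Salvatore \cite{MS} found a non-zero higher differential in Sinha's spectral sequence modulo $2$ for $d=3$.

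The same questions arise if one forbids $k$-fold points for some $k\geq 3$. For triple points of plane curves this theory goes back to Vassiliev \cite{V2}. Dobrinskaya and Turchin \cite{DT} gave an operadic description of the Taylor tower of such spaces of immersions, and Ducoulombier \cite{duc} delooped its limit. Schreiner, \v{S}ar\v{c}evi\'c and Voli\'c \cite{SSV} studied the low stages of the tower, and Arone and \v{S}ar\v{c}evi\'c \cite{AS} computed the connectivity of the layers of its homological version. To our knowledge, the literature determines neither the homology nor the homotopy type of these spaces beyond a range of degrees, even for curves.

In this paper we determine both for long curves. Throughout, $k\geq 3$ and $d\geq 3$, and homology has integer coefficients. We put $e=(1,0,\dots,0)\in\R^d$ and $R=(0,1)\times\R^{d-1}$.

\begin{defi}\label{Dspaces}
Let $\Imm_d$ be the space of $C^1$-immersions $f:[0,1]\to\R^d$ with $f(0)=0$, $f(1)=f'(0)=f'(1)=e$ and $f((0,1))\subset R$. A \textit{$k$-fold point} of $f$ is a set of $k$ distinct parameters with the same image. Let $\Imm^{(k)}_d\subset\Imm_d$ be the open subset of immersions without $k$-fold points.

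Let $\E$ be the space of pairs $(f,\gamma)$, where $f\in\Imm_d$ and $\gamma:[0,1]^2\to\R^d-\{0\}$ is a continuous map with $\gamma(t,1)=f'(t)$ which is equal to $e$ on the other three sides of the square. Let $\Ibar^{(k)}_d\subset\E$ be the subspace where $f\in\Imm^{(k)}_d$.
\end{defi}

By Smale's theorem \cite{smale}, the derivative gives a weak equivalence $\Imm_d\simeq\Omega S^{d-1}$. So $\E$ is weakly contractible, and $\Ibar^{(k)}_d$ is a model for the homotopy fiber of $\Imm^{(k)}_d\to\Imm_d$. The little intervals operad acts on all these spaces by rescaling and concatenation.

Let $M(n)$ be the space of $n$-tuples of points in $R\cong\R^d$, no $k$ of which are equal. Let $\Poiss(s)$ be the group of multilinear Poisson expressions in $s$ variables, with bracket of degree $d-1$. It is free abelian of rank $s!$. We use the following description of $H_*(M(n))$.

\begin{thm}[{\cite[Theorems 3.4, 3.6 and Proposition 3.9]{DT}}]\label{TDT}
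(1) $H_*(M(n))$ is the part multilinear in $x_1,\dots,x_n$ of the graded Poisson algebra generated by the $x_i$, of degree $0$, and by long brackets $\{x_{i_1},\dots,x_{i_k}\}$, of degree $(k-1)d-1$. The relations are
\begin{gather}
[x_i,x_j]=0,\qquad \{x_{\sigma 1},\dots,x_{\sigma k}\}=\mathrm{sgn}(\sigma)^d\{x_1,\dots,x_k\},\label{Esym}\\
\sum_{i=1}^{k+1}(-1)^{(i-1)d}[x_i,\{x_1,\dots,\hat x_i,\dots,x_{k+1}\}]=0.\label{Ejacobi}
\end{gather}

(2) For a set $A$ of indices and a $k$-element subset $J\subset A$ containing $\min A$, define the \emph{block} $B_{A,J}$ by applying the operators $[x_a,-]$, $a\in A-J$, to the long bracket on $J$. Then $H_*(M(n))$ is a direct sum with one copy of $\Poiss(s)$ for each set of blocks $B_1,\dots,B_s$ on disjoint subsets of $\{1,\dots,n\}$. This copy consists of the Poisson expressions in the blocks, multiplied by the remaining variables.

(3) Placing two configurations side by side induces the product. Forgetting a point substitutes $1$ for its variable, and replacing it by two nearby points in the direction $e$ substitutes a product of two variables. In these substitutions the long bracket is a derivation in each entry. \qed
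\end{thm}

(In \cite{DT}, $\max A$ is used in place of $\min A$. This is only a relabeling.)

Let $\Lambda_s$ be the set of partitions of $\{1,\dots,ks\}$ into $s$ subsets with $k$ elements each. For $\lambda\in\Lambda_s$, let $\lambda(p)$ be the number of parts which meet $\{1,\dots,p\}$. We put
\[
P(t)=\sum_{s\geq 0}\frac{t^{s((k-1)d-k-1)}}{1-st^{d-2}}\sum_{\lambda\in\Lambda_s}\prod_{p}\frac{1}{1-\lambda(p)t^{d-2}},
\]
where $p$ runs through the $(k-1)s$ elements which are not the minimum of their part. In section \ref{Stopology} we construct the analogue of Sinha's spectral sequence for $\Ibar^{(k)}_d$ and prove the following.

\begin{thm}\label{Thomology}
Let $k\geq 3$ and $d\geq 3$.

(1) The spectral sequence converges to $H_*(\Ibar^{(k)}_d)$ and collapses at the $E^2$-page over $\Z$.

(2) $H_*(\Ibar^{(k)}_d)$ is free abelian with Poincar\'e series $P(t)$. It is spanned by images of fundamental classes of products of spheres.

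(3) The Pontryagin ring $H_*(\Ibar^{(k)}_d)$ is a free associative algebra over $\Z$.
\end{thm}

Our main result follows from it.

\begin{thm}\label{Tmain}
Let $k\geq 3$ and $d\geq 3$, and write $1-1/P(t)=\sum_q a_qt^q$. There is a weak equivalence of loop spaces
\[
\Ibar^{(k)}_d\simeq\Omega\Big(\bigvee_q\bigvee_{a_q}S^{q+1}\Big).
\]
\end{thm}

\begin{proof}
The space $X=\Ibar^{(k)}_d$ is connected since $P(0)=1$. So $X\simeq\Omega BX$ with $BX$ simply connected. By Theorem \ref{Thomology}, $H_*(X)$ is the tensor algebra on a free graded abelian group $G$ with Poincar\'e series $1-1/P(t)$. The bar spectral sequence then shows that $\widetilde H_{*+1}(BX)\cong G$ and that $\Sigma X\to BX$ is surjective on homology. The top cell of a product of spheres splits off after one suspension, so every class in $\widetilde H_*(BX)$ is spherical. Representing a basis by spheres, we obtain a homology isomorphism from the wedge to $BX$. It is a weak equivalence by Whitehead's theorem.
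\end{proof}

\begin{rem}
For curves without triple points in $\R^3$ we have $P(t)=1+t^2+3t^3+16t^4+105t^5+\cdots$, and hence
\[
\Ibar^{(3)}_3\simeq\Omega\Big(S^3\vee\bigvee_3S^4\vee\bigvee_{15}S^5\vee\bigvee_{99}S^6\vee\cdots\Big).
\]
In general, the Hilton--Milnor theorem expresses all homotopy groups of $\Ibar^{(k)}_d$ through those of spheres, and the rational homotopy Lie algebra is free.
\end{rem}

We can also remove the words `modulo immersions'.

\begin{cor}\label{Csplit}
For $k\geq 3$ and $d\geq 3$, there is a weak equivalence of spaces $\Imm^{(k)}_d\simeq\Omega S^{d-1}\times\Ibar^{(k)}_d$. The suspensions of $\Imm^{(k)}_d$ and $\Ibar^{(k)}_d$ are weakly equivalent to wedges of spheres.
\end{cor}

\begin{proof}
A $k$-fold point occurs in codimension $(k-1)d-k>d-2$. So a generator of $\pi_{d-2}(\Imm_d)$ lifts to the connected loop space $\Imm^{(k)}_d$. The lift extends to a loop map $\Omega S^{d-1}\to\Imm^{(k)}_d$, whose composite with the map to $\Imm_d$ is a weak equivalence. Multiplying it with the inclusion of the fiber gives the first claim. The second follows from Theorem \ref{Tmain} and the James splitting.
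\end{proof}

\begin{rem}
We claim nothing about knots. Theorem \ref{Tmain} has no analogue for $k=2$, where concatenation is homotopy commutative. The case $d=2$ is not covered either.
\end{rem}

\section{Proof of Theorem \ref{Thomology}}\label{Stopology}

We write $X=\Ibar^{(k)}_d$. The proof rests on an algebraic computation and a connectivity estimate, which we state first.

A \textit{monomial} in $H_*(M(n))$ is a product of variables and of Lie monomials in blocks. These are called its \textit{factors}. Let $N_n$ be the span of the monomials in which no factor is a single variable. It is the intersection of the kernels of the maps which forget a point. Define
\begin{gather*}
\delta^0y=x_1\,y(x_2,\dots,x_{n+1}),\qquad \delta^{n+1}y=y(x_1,\dots,x_n)\,x_{n+1},\\
\delta^ay=y(x_1,\dots,x_ax_{a+1},\dots,x_{n+1})\qquad(1\leq a\leq n).
\end{gather*}
These are the cofaces of a cosimplicial group. Its normalized complex is $N=\bigoplus_nN_n$, with differential $\delta=\sum_a(-1)^a\delta^a$. An element of $N_n$ of homological degree $q+n$ has \textit{total degree} $q$. Placing configurations side by side gives a product on $N$ and on its homology, which we denote by $\A=\bigoplus_n\A_n$.

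A \textit{word} of length $n$ is a product $B_{A_1,J_1}\cdots B_{A_s,J_s}\in N_n$, where $\min A_1<\dots<\min A_s$. We call the indices $1,\dots,n$ its \textit{letters}. A letter is \textit{marked} if it lies in some $J_i$, and \textit{free} otherwise. A word is \textit{reduced} if no free letter comes immediately before the first letter of a block. The following is proved in section \ref{Salgebra}.

\begin{thm}\label{Talgebra}
(1) Every word is a cycle, and every cycle of $N$ is homologous to its component in the span of the words. The reduced words form a $\Z$-basis of $\A$.

(2) $\A$ is a free associative algebra over $\Z$ on generators which are homogeneous for the length and the degree.
\end{thm}

To relate $N$ to $X$ we use the punctured intervals of Goodwillie and Sinha (see \cite{sinha}). Let $I_1<\dots<I_n$ be open intervals with disjoint closures in $(0,1)$. For $S\subset\{1,\dots,n\}$, let $\E_S\subset\E$ be the open subset where $f$ has no $k$-fold point disjoint from $\bigcup_{i\in S}I_i$. These sets form a cube of inclusions with $\E_\emptyset=X$. Let
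\[
T_n=\bigoplus_SC_{*+|S|}(\E_S)
\]
be the total complex of the cube of singular chains. It projects onto $T_0=C_*(X)$. The following is proved in section \ref{Sconvergence}.

\begin{thm}\label{Tconnectivity}
$H_q(T_n)=0$ for $q<n/4$.
\end{thm}

Evaluating $f$ at $n$ parameters gives maps $\E_S\times\prod_{i\notin S}\bar I_i\times\prod_{i\in S}\partial I_i\to M(n)$. Cross a chain of $\E_S$ with the fundamental chain of $\bar I_i$ for $i\notin S$ and with its boundary for $i\in S$. Then push it forward, and sum over $S$ with the Koszul signs. This gives a homomorphism
\[
\ev_n:H_q(T_n)\longrightarrow H_{q+n}(M(n)).
\]
A reparametrization $\phi$ acts on pairs by sending $(f,\gamma)$ to $f\circ\phi$ together with $(1-u+u\phi'(t))\gamma(\phi(t),u)$. Any two systems of $n$ intervals differ by a diffeomorphism which is the identity near the ends. So $T_n$, $\ev_n$ and the map $H_*(T_n)\to H_*(X)$ do not depend on the system.

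\begin{lem}\label{Lvertices}
Suppose $|S|=m+1$, and put $U=[0,1]-\bigcup_{i\in S}I_i$. Evaluation at one point in each of the $m$ inner components of $U$ is a weak equivalence $\E_S\to M(m)$.

Under this equivalence, evaluation at any finite subset of $U\cap(0,1)$ acts on homology as follows. It replaces $x_l$ by the product of the variables of the points in the $l$-th inner component, and it multiplies by the variables of the points in the two outer components.
\end{lem}

\begin{proof}
Let $\E(U)$ be the space of pairs $(f,\gamma)$ defined only over $U$. Let $\E'\subset\E(U)$ be the subspace where the values at the chosen points lie in $M(m)$, and let $\E''\subset\E'$ be the subspace where $f$ has no $k$-fold point. By Smale's theory \cite{smale}, the restrictions $\E\to\E(U)\to R^m$ are Serre fibrations between weakly contractible spaces. So their pullbacks $\E_S\to\E''$ and $\E'\to M(m)$ are weak equivalences.

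Reparametrize by an isotopy of embeddings $U\to U$ which shrinks the components towards the chosen points and towards $0$ and $1$, with derivative $1$ at $0$ and $1$. This preserves $\E'$ and $\E''$, and it eventually carries any compact subset of $\E'$ into $\E''$. Hence $\E''\to\E'$ is a weak equivalence.

A compact family in $M(m)$ lifts to $\E''$ by using short segments in the direction $e$, with $\gamma$ a positive multiple of $e$. The second claim follows from this and Theorem \ref{TDT} (3).
\end{proof}

\begin{prop}\label{Pcouple}
The image of $\ev_n$ lies in $N_n$, and there is a long exact sequence
\[
\cdots\to H_*(T_{n+1})\to H_*(T_n)\xrightarrow{\ev_n}N_n\xrightarrow{\ \partial\ }H_{*-1}(T_{n+1})\to\cdots
\]
in which $N_n$ is graded by total degree. Moreover $\ev_{n+1}\circ\,\partial=\pm\delta$.
\end{prop}

\begin{proof}
We form $T_{n+1}$ by adding an interval $I_0$ to the left of $I_1$. Let $L$ be the total complex of the cube $S\mapsto C_*(\E_{S\cup\{0\}})$, where $S\subset\{1,\dots,n\}$. Then $T_{n+1}$ is the homotopy fiber of the natural map $T_n\to L$, and $\ev_n$ factors through $H_*(L)$.

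Evaluation at the left ends of the $I_i$, $i\in S$, identifies $H_*(\E_{S\cup\{0\}})$ with
\[
\bigoplus_{Q\subset S}N(Q)\cdot\prod_{i\in S-Q}x_i,
\]
where $N(Q)$ is the copy of $N_{|Q|}$ in the variables of $Q$. By Lemma \ref{Lvertices}, adding $i$ to $S$ substitutes $x_ix_j$ for $x_j$, where $j$ is the next element of $S$ after $i$. If there is no such $j$, it multiplies by $x_i$. So it maps $N(Q)$ identically to $N(Q)$, up to terms in $N(Q\cup\{i\})$ and $N(Q\cup\{i\}-\{j\})$, which occur only if $j\in Q$.

Filter this cube of homology groups by $\sum_{a\in Q}(n+1-a)$. In the associated graded cube, the summand of $Q$ is constant on the face $S\supset Q$ and zero elsewhere. Its total complex is acyclic unless $Q=\{1,\dots,n\}$. Hence the inclusion of the last vertex induces an isomorphism $N_n\cong H_*(L)$. This gives a long exact sequence.

On the last vertex, $\ev_n$ is the alternating sum of the evaluations at one end of each of $I_1,\dots,I_n$. A choice of ends which misses an inner component kills $N_n$. So only the choice of all left ends contributes, and $\ev_n$ is inverse to the above isomorphism up to sign.

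In the same way, $\ev_{n+1}\circ\,\partial$ is an alternating sum over the choices of one end of each of $I_0,\dots,I_n$. The choices which miss no inner component take the right end for $i<a$ and the left end for $i\geq a$, for some $0\leq a\leq n+1$. By Lemma \ref{Lvertices}, such a choice contributes $(-1)^a\delta^a$, up to a common sign.
\end{proof}

These sequences form an exact couple, and its spectral sequence is the one in Theorem \ref{Thomology}. It has $E^1=(N,\pm\delta)$ and $E^2=\A$. By Theorem \ref{Tconnectivity} it converges strongly to $H_*(X)$, filtered by the images $F^n$ of $H_*(T_n)$. This filtration is finite in each degree. For $z\in H_*(T_n)$, we call the class of $\ev_n(z)$ in $\A_n$ the \textit{symbol} of $z$.

We detect words by some of the cocycles of \cite[Section 6]{DT}. Call the last coordinate direction of $\R^d$ vertical, and let $\mathrm{pr}:\R^d\to\R^{d-1}$ be the vertical projection. For a word $w$ of length $n$, define $Z_w\subset M(n)$ by the following condition on each block $B_{A,J}$ of $w$: the $k-1$ points labeled by $J-\{\min A\}$ coincide, and the other points labeled by $A$ lie vertically above them. This is a closed coorientable submanifold of $M(n)$, and its codimension is the homological degree of $w$.

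\begin{lem}\label{Ldual}
The coefficient of $w$ in an element of $N_n$ is, up to sign, its intersection number with $Z_w$.
\end{lem}

\begin{proof}
We represent a monomial by a product of spheres as in \cite{DT}. A long bracket is a small sphere of $k$-tuples with a fixed center of mass. In a Lie bracket, two small disjoint discs circle each other. The factors occupy discs with disjoint projections. A monomial of $N_n$ with $s$ blocks and $b$ factors has homological degree $(n-b)(d-1)+s(k-2)$.

Suppose that this cycle meets $Z_w$ and has the same degree as $w$, and let $s'$ be the number of blocks of $w$. The letters of each block of $w$ belong to a single factor, so $b\leq s'$. Coinciding points belong to a single long bracket, and $2(k-1)>k$, so $s'\leq s$. Equality of the degrees forces $b=s'=s$. Thus the monomial is a word with the same sets $A$ as $w$. Its long bracket in $A$ contains $J-\{\min A\}$ and $\min A$, so the monomial is $w$. In this case each sphere factor has exactly one admissible position, and the intersection is transverse.
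\end{proof}

Next we construct cycles by resolving multiple points, as was done for double points in \cite{CCL}.

\begin{lem}\label{Lcycles}
Let $w$ be a word of length $n$. There is a class $z_w\in H_*(T_n)$ whose image in $H_*(X)$ is represented by a product of spheres, and whose symbol is $\pm w$ plus a linear combination of words with more blocks.
\end{lem}

\begin{proof}
Since $d\geq 3$, we can choose $(f,\gamma)\in\E$ and $t_1<\dots<t_n$ with the following properties.
\begin{itemize}
\item The fibers of $f$ with more than one point are exactly the sets $\{t_a\mid a\in A\}$ for the blocks $B_{A,J}$ of $w$. Their images have distinct projections.
\item $f$ is affine near each $t_a$. Within one block, the vectors $\mathrm{pr}f'(t_a)$ are pairwise linearly independent.
\end{itemize}
Take intervals $I_a\ni t_a$ so short that $f$ is affine on $\bar I_a$ and that arcs from different blocks have disjoint projections. Let $\beta_a$ be a cut-off function supported in $I_a$ and equal to $1$ near $t_a$. For small vectors $v_a\perp f'(t_a)$, we perturb $f$ by $\sum\beta_a(t)v_a$ and $\gamma$ by $u\sum\beta_a'(t)v_a$. The perturbed curve can have $k$-fold points only near the multiple points of $f$. Taking such a point as the origin, we see there pieces of lines $\ell_a+v_a$, $a\in A$, where $\ell_a=\R f'(t_a)$. There is a constant $C$ with the following property.
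\begin{itemize}
\item[$(*)$] If $a\neq a'$ and $|v_a|,|v_{a'}|\leq\varepsilon$, then the two lines, and likewise their projections, can meet only within distance $C\varepsilon$ of the origin.
\end{itemize}

The tuples $(v_a)_{a\in J}$ for which the $k$ marked lines have a common point form a linear subspace of dimension $d$. Let $D_J$ be the ball of radius $\varepsilon_J$ in its orthogonal complement, which has dimension $(k-1)d-k$. For a free letter $a\in A$, let $D_a\subset\ell_a^\perp$ be the ball of radius $\varepsilon_a$. We choose the radii small, with $\varepsilon_J$ the smallest and with each one much smaller than the next.

For $S\subset\{1,\dots,n\}$, let $Y_S$ be the product of all these balls over all blocks, in which $D_a$ is replaced by $\partial D_a$ if $a\notin S$, and $D_J$ by $\partial D_J$ if $J\cap S=\emptyset$. We claim that the perturbation maps $Y_S$ into $\E_S$. Suppose that $k$ lines with labels outside $S$ meet at a point $y$. They are not all marked, by the definition of $D_J$. Let $a$ be the free label among them with the largest radius. Then $|y|\geq\varepsilon_a$. Since $k\geq 3$, we may apply $(*)$ to two of the other lines and obtain $|y|<\varepsilon_a$. This contradiction proves the claim.

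The cube $Y$ is a product of cubes, one for each ball. The total complex of each of them has homology $\Z$, generated by a lift of the fundamental class of the boundary sphere. Let $z_w\in H_*(T_n)$ be the image of the product of these generators. Its image in $H_*(X)$ is represented by the product of spheres $Y_\emptyset$.

It remains to intersect the cycle $\ev_n(z_w)$ with $Z_{w'}$ for a word $w'$. If they meet, the letters of each block of $w'$ lie in one block of $w$. So either $w'$ has more blocks than $w$, or it has the same sets $A$. Assume the latter, and let $B_{A,J'}$ be a block of $w'$. At an intersection, the points labeled by $A$ lie on one vertical line. Their parameters are therefore close to the $t_a$, and only the term $S=\emptyset$ of $\ev_n$ contributes. By $(*)$ for two marked lines, the vertical line is within distance $C\varepsilon_J$ of the origin. The point on a free line $a$ then has norm comparable to $\varepsilon_a$, while the marked points have norm $O(\varepsilon_J)$. So a free point coincides with no other point. Hence $J'-\{\min A\}\subset J$, and $w'=w$.

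Finally let $w'=w$. Sending a vector in the span of $D_J$ and the parameters on the $k$ marked lines to the resulting $k$ points modulo translation is a linear isomorphism. The condition defining $Z_w$ on these points is a ray. The $D_J$-component is non-zero on this ray, so there is exactly one solution on $\partial D_J$. For each free $a$, the upward half-line from the $k-1$ coinciding points starts inside the cylinder $\partial D_a+\ell_a$ and leaves it exactly once. So there is a single intersection point, and it is transverse. Now apply Lemma \ref{Ldual} and Theorem \ref{Talgebra} (1).
\end{proof}

\textit{Proof of Theorem \ref{Thomology}}.\quad
By Lemma \ref{Lcycles} and descending induction on the number of blocks, the symbols of the $z_w$ span $\A$. A symbol is a permanent cycle. So the spectral sequence collapses at $E^2$, and taking symbols gives isomorphisms $F^n/F^{n+1}\cong\A_n$. This proves (1).

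It follows that $H_*(X)$ is spanned by the images of the $z_w$, and that it is free abelian with a basis indexed by the reduced words. A word with $s$ blocks and $r$ free letters has total degree $s((k-1)d-k-1)+r(d-2)$. Its marked letters determine a partition $\lambda\in\Lambda_s$. In a reduced word, free letters occur only in the gap before a marked letter $p$ which is not the first of its block, and in the gap at the end. There they can be assigned arbitrarily to $\lambda(p)$ blocks and to $s$ blocks, respectively. This gives the series $P(t)$ and proves (2).

Concatenation maps $\E_S\times\E_{S'}$ into $\E_{S\sqcup S'}$, because the two halves of the curve lie on opposite sides of a hyperplane. So it induces a map $T_n\otimes T_m\to T_{n+m}$ which covers the Pontryagin product. By the definition of $\ev$, we have $\ev_{n+m}(zz')=\pm\ev_n(z)\ev_m(z')$. Choose free generators of $\A$ as in Theorem \ref{Talgebra} (2), and choose classes with these symbols. The monomials in these classes have symbols which form a basis of $\A$. Hence their images form a basis of $H_*(X)$, which proves (3). \qed

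\section{Proof of Theorem \ref{Talgebra}}\label{Salgebra}

We prove (1) by a leading term argument. For (2), we embed $\A$ as a Hopf subalgebra into an algebra $\tA$ which is easily seen to be free.

Replace the long bracket in Theorem \ref{TDT} by a symbol $\langle x_1,\dots,x_{k-1}\rangle$ of degree $(k-2)d$. Impose the relations (\ref{Esym}) and the derivation rule, but no analogue of (\ref{Ejacobi}). By Lazard elimination, the multilinear parts of this Poisson algebra are described as in Theorem \ref{TDT} (2). The blocks are now the elements $\tB_{A,K}$, where $K\subset A$ is an arbitrary subset with $k-1$ elements, obtained by applying the $[x_a,-]$, $a\in A-K$, to the symbol on $K$. We define a complex $\tN$ and its homology $\tA$ as before. The formula
\[
\varphi\{x_1,\dots,x_k\}=\sum_{i=1}^k(-1)^{(i-1)d}[x_i,\langle x_1,\dots,\hat x_i,\dots,x_k\rangle]
\]
respects (\ref{Esym}). It respects (\ref{Ejacobi}) because $[x_i,[x_j,y]]=(-1)^{d-1}[x_j,[x_i,y]]$. It respects the derivation rule because $[x_i,x_j]=0$. So it defines a multiplicative chain map $\varphi:N\to\tN$.

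We have $\varphi B_{A,J}=\sum_{a\in J}\pm\tB_{A,J-\{a\}}$. Hence the $\varphi B_{A,J}$, together with those $\tB_{A,K}$ for which $\min A\in K$, form another basis of the span of the blocks on $A$. We call it the \textit{adapted basis}. A block of this basis has $k$ or $k-1$ marked letters, and its first letter is marked. As in $N$, the operator $[x_a,-]$ with $a>\min A$ simply adds a free letter to such a block, up to sign. We define reduced words in the adapted basis as before.

The \textit{height} of a monomial is the number of its blocks minus the number of its factors. So the words are the monomials of height $0$.

\begin{lem}\label{Lreduced}
In $N$ and in $\tN$, the differential preserves the number of blocks and lowers the height by one. The homology is concentrated in height $0$, and the reduced words form a basis of it.
\end{lem}

\begin{proof}
We may compute $\delta$ as $\sum_{a=1}^n(-1)^a\delta^a$, discarding the monomials which have a variable as a factor. Let the letter $a$ belong to the block $B$. Then $\delta^a$ replaces $B$ by a sum of two terms of the form $xB$. In each term, one copy of the doubled letter stays in $B$ and the other is $x$. Pull $x$ out of the brackets by the Leibniz rule. In every term which is kept, the factor containing $B$ has been split in two. One piece contains $B$, and in the other piece some block $B'$ has been replaced by $[x,B']$. So a new letter of $B'$ has been inserted next to a letter of $B$. This proves the first claim.

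Number the blocks $B_1,\dots,B_s$ of a monomial by their first letters $m_1<\dots<m_s$. Let $b_l$ be the number of factors which contain at least one of $B_1,\dots,B_l$. We order the vectors
\[
\mu=(m_1-b_1,\dots,m_s-b_s)
\]
lexicographically. Consider a term as above with $\{B,B'\}=\{B_i,B_j\}$ and $i<j$, and denote its data by primes. There are three cases.

(a) The new letter comes after the old first letter of $B_j$. Then $m_l'=m_l$ and $b_l'\geq b_l$ for $l\leq j$, and $b_j'=b_j+1$. So $\mu'<\mu$.

(b) The new letter belongs to $B_j$ and becomes its first letter. Then $B_j$ moves to a place $l_0$ with $i\leq l_0\leq j$. For $l<l_0$ we have $m'_l=m_l$ and $b'_l\geq b_l$. For $l_0\leq l\leq j$ we have $m_l'\leq m_l$, and the first $l$ blocks are now $B_1,\dots,B_{l-1},B_j$. Since $B_i$ and $B_j$ were in one factor and have been separated, $b_l'\geq b_l$ if $l=i$, and $b_l'\geq b_{l-1}+1\geq b_l$ if $l>i$. In particular $b_j'\geq b_{j-1}+1=b_j+1$. So $\mu'<\mu$.

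(c) The new letter belongs to $B_i$ and comes immediately before the first letter of $B_j$. For $l\geq j$, both $m_l$ and $b_l$ increase by one. For $l<j$ we have $m_l'=m_l$ and $b_l'\geq b_l$. So $\mu'\leq\mu$, with equality if and only if $B_j$ is the first block of its new factor.

Thus $\mu$ filters the complex. We compute the associated graded differential $\delta_0$ in the standard basis of $\Poiss(s)$ indexed by the functions $\pi$ with $0\leq\pi(j)<j$ for $1\leq j\leq s$. The expression $P_\pi$ is built in the steps $j=1,\dots,s$. At step $j$ we multiply by $B_j$ if $\pi(j)=0$, and we substitute $[B_i,B_j]$ for $B_i$ if $\pi(j)=i>0$. (These $s!$ expressions span by the Jacobi identity, so they form a basis.)

The steps after $j$ replace $B_1,\dots,B_j$ by Lie monomials $\hat B_1,\dots,\hat B_j$ and add further factors. Substitute $xB_j$ for $B_j$, and ignore the terms in which $x$ is bracketed onto a block after $B_j$. Then $\hat B_j$ becomes $x\hat B_j$. If $\pi(j)=0$, nothing is kept. If $\pi(j)=i>0$, then $[\hat B_i,x\hat B_j]$ equals $x[\hat B_i,\hat B_j]\pm[x,\hat B_i]\hat B_j$. In the first summand, $B_j$ stays in one factor with $B_i$. In the second, $B_j$ is the first block of its factor only in the term where $\hat B_j$ is pulled out of all the remaining brackets. Write $(\pi,w)$ for $P_\pi$ applied to the blocks of a word $w$. We have shown that
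\[
\delta_0(\pi,w)=\sum_{j:\ \pi(j)\neq 0}\pm(\pi_j,w_j).
\]
Here $\pi_j$ is $\pi$ with the value at $j$ changed to $0$, and $w_j$ is $w$ with a free letter of the block $\pi(j)$ inserted immediately before the first letter of the block $j$.

Performing all these insertions on $(\pi,w)$ gives a word $\bar w$. Let $\Theta(\bar w)$ be the set of $j$ such that the first letter of the block $j$ of $\bar w$ immediately follows a free letter. Such a letter necessarily belongs to an earlier block. So $(\pi,w)\mapsto\{j\mid\pi(j)\neq0\}$ is a bijection from the pairs with a given $\bar w$ to the subsets of $\Theta(\bar w)$. These pairs span a direct summand for $\delta_0$, on which $\delta_0$ is a signed sum of the removals of one element. If $\Theta(\bar w)\neq\emptyset$, the summand is the cone of an isomorphism. Otherwise it consists of the reduced word $\bar w$ alone.

So the homology of $\delta_0$ is free on the reduced words, and it lies in height $0$. If we fix $s$ and the sum of the length and the height, we obtain a summand of finite rank. Hence the same conclusion holds for $\delta$.
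\end{proof}

This proves Theorem \ref{Talgebra} (1). It also shows that $\varphi:\A\to\tA$ is a split injection of abelian groups.

\begin{lem}\label{Lfree}
$\tA$ is a free associative algebra over $\Z$.
\end{lem}

\begin{proof}
In this proof, words are formed from the blocks $\tB_{A,K}$ with arbitrary $K$, and the letters in $K$ are the marked ones. We number the blocks by their first \emph{marked} letters. Inserting or deleting a free letter at any place now gives another word, with the same numbering. Call $j$ \textit{bad} for a word if the last letter of the block $j$ is immediately followed by a free letter of a block $i<j$. Call a word \textit{normal} if no $j$ is bad.

The normal words span $\tA$. To see this, compare words first by $(|A_1|,\dots,|A_s|)$, lexicographically. If these agree, look at the last position at which the block numbers differ, and declare the word with the smaller number to be the larger word. Let $j$ be bad for $w$, and delete the offending letter of the block $i$ to obtain a word $B_1\cdots B_s$. The boundary of $[B_i,B_j]\prod_{l\neq i,j}B_l$ is the signed sum of all insertions of a free letter of one of these two blocks next to a letter of the other. In this sum $w$ occurs once, and all other terms are smaller. So $w$ is homologous to a combination of smaller words.

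Next we count the normal words. Take a pair $(\pi,w)$ as before. For $j=s,s-1,\dots,2$ in turn, if $\pi(j)\neq0$, insert a free letter of the block $\pi(j)$ immediately after the current last letter of the block $j$. The later insertions change neither this last letter nor its successor. So we obtain a word together with a set $\{j\mid\pi(j)\neq0\}$ of indices which are bad for it. This is a bijection onto all such data, whose inverse deletes the letters in increasing order of $j$. By inclusion and exclusion, the number of normal words of length $n$ with $s$ blocks is the Euler characteristic, with respect to the height, of the summand of $\tN$ with $s$ blocks in which length and height add up to $n$. By Lemma \ref{Lreduced}, this is the rank of the corresponding part of the free abelian group $\tA$. So the normal words form a basis.

Up to sign, the words form a free monoid under the product. A product of words is normal if and only if each of them is normal. Hence $\tA$ is free on the indecomposable normal words.
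\end{proof}

\begin{lem}\label{LHopf}
After changing the products by signs which depend only on lengths and degrees, $\A$ and $\tA$ are connected graded Hopf algebras, and $\varphi$ is a map of Hopf algebras.
\end{lem}

\begin{proof}
The argument is the same for $N$ and $\tN$. To fix the signs, give each letter $a$ a symbol $\xi_a$ of degree $-1$, and write a word as $B_1\cdots B_s\,\xi_1\cdots\xi_n$. We use the Koszul rule throughout. The product juxtaposes two words. Define the coproduct $\Delta$ as the sum over all ways of distributing the blocks between two tensor factors. Each block takes its symbols $\xi_a$ with it, and the letters on each side are renumbered in their order. This makes the span of the words a graded bialgebra, which is connected since every block has positive total degree. As $\varphi$ acts block by block, it is a map of bialgebras.

The boundaries form an ideal in this span, and we check that they form a coideal. They are spanned by the $\delta y$ with $y=[B_i,B_j]\prod_{l\neq i,j}B_l$. Up to a global sign, $\delta$ is the sum over the letters $a$ of the operations of degree $-1$ which replace $x_a$ by $x_ax_{a'}$ and $\xi_a$ by $\xi_a\xi_{a'}$, where $a'$ is a new letter just after $a$. The terms of $\Delta\delta y$ in which the blocks $i$ and $j$ go to the same side add up to a sum of elements $\pm\delta y'\otimes y''$ and $\pm y'\otimes\delta y''$. In the other terms, $a$ and $a'$ go to opposite sides. Exchanging $a$ and $a'$ preserves $x_ax_{a'}$ and the order of the letters on each side, and it changes the sign of $\xi_a\xi_{a'}$. So these terms cancel in pairs.
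\end{proof}

\textit{Proof of Theorem \ref{Talgebra} (2)}.\quad
The signs in Lemma \ref{LHopf} do not affect freeness on homogeneous generators. Let $F$ be a field. By Lemmas \ref{Lreduced} and \ref{LHopf}, $\A\otimes F$ is a Hopf subalgebra of $\tA\otimes F$. A connected graded Hopf algebra is a free module over any Hopf subalgebra \cite[Theorem 4.4]{MM}. By Lemma \ref{Lfree}, $F$ has a free resolution of length one over $\tA\otimes F$. This is also a free resolution over $\A\otimes F$. So $\mathrm{Tor}_2^{\A\otimes F}(F,F)=0$, which means that the connected algebra $\A\otimes F$ is free.

Let $Q$ be the group of indecomposables of $\A$. The Hilbert series of $Q\otimes F$ is determined by that of $\A\otimes F$, so it does not depend on $F$. Hence $Q$ is free abelian. Lifting a homogeneous basis of $Q$ gives a surjection from a free algebra onto $\A$. In each degree, both sides are free abelian of the same finite rank. So it is an isomorphism. \qed

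\section{Proof of Theorem \ref{Tconnectivity}}\label{Sconvergence}

We filter $\E$ by the complexity of the multiple points and estimate the cube locally. We begin with a fact about cubes of chain complexes. The total complex is graded as in the definition of $T_n$.

\begin{lem}\label{Lcube}
Let $S\mapsto C_S$ be a cube of chain complexes without homology in degrees less than $c$. Let $\rho$ be a map from its vertices to a finite lattice such that $\rho(S\cup S')=\rho(S)\vee\rho(S')$. Suppose that $C_S\to C_{S'}$ is an isomorphism whenever $S\subset S'$ and $\rho(S)=\rho(S')$. If every strictly increasing chain starting at $\rho(\emptyset)$ has at most $r$ steps, then the total complex has no homology in degrees less than $c-r$.
\end{lem}

\begin{proof}
We use induction on $r$. A cube with one vertex needs no argument. If $\rho(\{i\})=\rho(\emptyset)$ for some $i$, then all maps in the direction $i$ are isomorphisms, and the total complex is acyclic. This covers the case $r=0$. Otherwise, filter the total complex by $\min S$. The quotients are $C_\emptyset$ and, for each $i$, the total complex of the face $\{S\mid\min S=i\}$ shifted down by one. These faces satisfy the hypothesis with $r-1$.
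\end{proof}

Fix the intervals $I_1,\dots,I_n$. A \textit{cluster} of $z=(f,\gamma)\in\E$ is a fiber of $f$ with at least $k$ elements. It is finite because $f$ is an immersion. For a cluster $A$, put $\eta(A)=1$ if $A$ contains an end point of some $I_i$, and $\eta(A)=0$ otherwise. Define
\[
c(z)=\sum_A\big(2|A|-3+\eta(A)\big)\ \in\ \{0,1,\dots,\infty\},
\]
where $A$ runs through the clusters of $z$. The existence of such a cluster is a condition of codimension $(|A|-1)d-|A|+\eta(A)\geq 2|A|-3+\eta(A)$. So, by smooth approximation and multijet transversality, any map from a $q$-disc to $\E$ can be approximated by one on which $c\leq q$ everywhere.

Suppose $c(z)<\infty$. For the points $a$ of the clusters of $z$, choose disjoint open neighborhoods $W_a$ such that $W_a\subset I_i$ if $a\in I_i$, and $W_a\cap I_i=\emptyset$ if $a\notin\bar I_i$. Immersions near $f$ are uniformly locally injective. So by compactness, $z$ has an open neighborhood $O_z$ with the following property: every $k$-fold point of a member of $O_z$ consists of one parameter from each of $k$ different sets $W_a$, where the points $a$ belong to a single cluster of $z$. We put
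\[
G_c=\bigcup_{c(z)\leq c}O_z,\qquad G_{-1}=\emptyset.
\]
The space $\E$ is open in an affine Banach space, so close maps to $\E$ are joined by a short linear homotopy. The approximation above therefore shows that the pair $(O,O\cap G_{c-1})$ is $(c-1)$-connected for every open set $O\subset\E$. In particular,
\begin{equation}\label{Egeneric}
H_q(O,O\cap G_{c-1})=0\qquad\text{for }q<c.
\end{equation}

\textit{Proof of Theorem \ref{Tconnectivity}}.\quad
For an open set $O\subset\E$, let $K_c(O)$ be the total complex of the cube
\[
S\longmapsto C_*(O\cap\E_S,\ O\cap\E_S\cap G_{c-1}).
\]
By (\ref{Egeneric}), the homology of $T_n$ does not change if we intersect each $\E_S$ with $\bigcup_cG_c$. The resulting complex is filtered with quotients $K_c(G_c)$, $c\geq0$. So it is enough to prove that $K_c(G_c)$ has no homology in degrees less than $n/4$. By the Mayer--Vietoris sequence and passage to direct limits, it is enough to prove this for $K_c(O)$, where $O$ is an arbitrary open subset of some $O_z$ with $c(z)\leq c$.

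For a cluster $A$ of $z$, put $\rho_A(S)=A\cap\bigcup_{i\in S}\bar I_i$. This set determines which part of each $W_a$, $a\in A$, lies in $\bigcup_{i\in S}I_i$. So it determines the condition which membership in $\E_S$ imposes on the members of $O$ near $A$. If $\eta(A)=0$ and $|\rho_A(S)|\geq|A|-1$, this condition is empty. So when $\eta(A)=0$, we regard $\rho_A$ as a map to the lattice of subsets of $A$ in which all subsets with at least $|A|-1$ elements are identified. The map $\rho=(\rho_A)_A$ preserves joins, and $O\cap\E_S$ depends only on $\rho(S)$.

Suppose $c<n$. Since $|A|\leq 2|A|-3$, the clusters of $z$ have fewer than $n$ points in total. So some $\bar I_i$ contains none of them. The cube is then constant in the direction $i$, and $K_c(O)$ is acyclic.

Suppose $c\geq n$. Since $|A|\geq3$, a chain in the target of $\rho$ has at most
\[
\sum_A\big(|A|-1+\eta(A)\big)\leq\frac34\sum_A\big(2|A|-3+\eta(A)\big)\leq\frac34c
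\]
steps. By (\ref{Egeneric}) and Lemma \ref{Lcube}, $K_c(O)$ has no homology in degrees less than $c/4$, and $c/4\geq n/4$. \qed

\end{document}
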